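\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\K}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the classification of linear combinations of two idempotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\alpha$ and $\beta$ be non-zero elements of a field $\K$. De Seguins Pazzis has determined
which square matrices over $\K$ can be written $\alpha P+\beta Q$ with $P$ and $Q$ idempotent.
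We give a short proof of his classification that treats all characteristics, all coefficients and all
eigenvalues at once. Necessity is obtained by rescaling the rows and columns of the characteristic
matrix and comparing Smith forms. Sufficiency comes from one identity between $2\times 2$ matrices.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field of any characteristic, $\Kbar$ is an algebraic closure of $\K$, and $n$ is a
positive integer. We fix non-zero scalars $\alpha$ and $\beta$ in $\K$, and we put
$$t:=\alpha+\beta \quad \text{and} \quad \Lambda:=\{0,\alpha,\beta,t\}.$$

\begin{Def}
Following \cite{dSP1}, we call a square matrix, or an endomorphism, an
\textbf{$(\alpha,\beta)$-composite} if it equals $\alpha P+\beta Q$ for some idempotents $P$ and $Q$.
\end{Def}

Sums and differences of two idempotents were characterized by Hartwig and Putcha \cite{HP}, and sums of
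two quadratic matrices by Wang \cite{Wang}, with methods that apply to algebraically closed fields of
characteristic not $2$. De Seguins Pazzis \cite{dSP1} then classified the $(\alpha,\beta)$-composites over
every field. Our aim is to give a simpler proof of that classification, whose statement needs some notation.

\begin{Not}
We set
$$Y:=X(X-t), \qquad Z:=(X-\alpha)(X-\beta)=Y+\alpha\beta,$$
and we denote by $R$ the subring $\K[Y]=\K[Z]$ of $\K[X]$.
\end{Not}

\begin{Not}
Let $A\in\Mat_n(\K)$, $\lambda\in\Kbar$ and $k\geq 1$. Among the Jordan blocks of $A$ for $\lambda$, we
let $j_k(A,\lambda)$ count those of size $k$, and $n_k(A,\lambda)$ those of size at least $k$.
\end{Not}

\begin{Def}\label{intertwined}
Non-increasing sequences $(u_k)_{k\geq 1}$ and $(v_k)_{k\geq 1}$ are \textbf{intertwined} if
$u_{k+1}\leq v_k$ and $v_{k+1}\leq u_k$ for all $k\geq 1$.
\end{Def}

\begin{Not}
For a monic $f\in\K[X]$, we write $f_{-\Lambda}$ for what is left of $f$ once all its factors
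$X-\lambda$ with $\lambda\in\Lambda$ have been removed. If $f$ is the minimal polynomial of $A$, then
$A_{-\Lambda}$ denotes the endomorphism of $\Ker f_{-\Lambda}(A)$ induced by $A$.
\end{Not}

The eight main theorems of \cite{dSP1} can be gathered into one statement.

\begin{theo}[de Seguins Pazzis]\label{main}
A matrix $A\in\Mat_n(\K)$ is an $(\alpha,\beta)$-composite if and only if it has the following three
properties:
\begin{enumerate}[(a)]
\item $(n_k(A,0))_{k\geq 1}$ and $(n_k(A,t))_{k\geq 1}$ are intertwined.
\item $(n_k(A,\alpha))_{k\geq 1}$ and $(n_k(A,\beta))_{k\geq 1}$ are intertwined.
\item Every invariant factor of $A_{-\Lambda}$ belongs to $R$.
\end{enumerate}
Moreover, (c) is equivalent to:
\begin{enumerate}
\item[(d)] For every $\lambda\in\Kbar\setminus\Lambda$, one has $j_k(A,\lambda)=j_k(A,t-\lambda)$ for all
$k\geq 1$, and, if $\lambda=t-\lambda$, every Jordan block of $A$ for $\lambda$ has even size.
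\end{enumerate}
\end{theo}

\begin{Rem}
A non-increasing sequence is intertwined with itself, so (a) is automatic when $\beta=-\alpha$, and (b) is
automatic when $\beta=\alpha$. The odd-numbered theorems of \cite{dSP1} use (d), and the even-numbered ones
use (c) (invariant factors are called elementary factors there). They are the following cases of Theorem
\ref{main}.
\begin{center}
\begin{tabular}{c|c|c|c}
Theorems & Case & $R$ & $\lambda\notin\Lambda$ with $\lambda=t-\lambda$ \\
\hline
1, 2 & $\beta=-\alpha$, $\car\K\neq 2$ & $\K[X^2]$ & none \\
3, 4 & $\beta=\alpha$, $\car\K\neq 2$ & $\K[(X-\alpha)^2]$ & none \\
5, 6 & $\beta=\alpha$, $\car\K=2$ & $\K[X^2]$ & all \\
7, 8 & $\beta\neq\pm\alpha$, $\car\K\neq 2$ & $\K[Z]$ & $t/2$ \\
7, 8 & $\beta\neq\alpha$, $\car\K=2$ & $\K[Z]$ & none
\end{tabular}
\end{center}
\end{Rem}

\begin{Rem}
We have corrected two misprints of the arXiv text of \cite{dSP1}. The inequalities in Definition
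\ref{intertwined} are the ones proved in \cite[Section 7]{dSP1} and stated in \cite{dSP2}; the definition
printed in \cite{dSP1} has them reversed. Also, condition (iv) of \cite[Theorem 7]{dSP1} must exclude blocks
of size $1$ too, as the $1\times 1$ matrix $[t/2]$ shows.
\end{Rem}

We will deduce Theorem \ref{main} from a criterion in which eigenvalues do not appear.

\begin{Def}
A non-zero polynomial $f\in\K[X]$ is \textbf{admissible} if $fh\in R$ for some divisor $h$ of
$YZ=X(X-\alpha)(X-\beta)(X-t)$ in $\K[X]$.
\end{Def}

\begin{theo}\label{criterion}
For $A\in\Mat_n(\K)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is an $(\alpha,\beta)$-composite.
\item Every invariant factor of $A$ is admissible.
\end{enumerate}
\end{theo}

The proof in \cite{dSP1} starts from the fact that $P$ and $Q$ commute with $Z(A)$ when
$A=\alpha P+\beta Q$, and uses it to split the space into three parts. It then needs a normal form for
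the pair $(P,Q)$ away from $\Lambda$, a result of \cite{HP} on nilpotent matrices, a long rank computation
for the necessity of (a) and (b), and an induction for their sufficiency. The rank computation was later
replaced, in \cite[Section 5]{dSP2}, by a shorter block computation followed by Flanders' theorem
\cite{Flanders}; this is the simplest earlier proof that we know of. The study of general quadratic summands
in \cite{dSP3} also begins by splitting the space.

Here the space is not split, and none of these steps is needed. We rely only on the Smith form and the
structure theorem for $\K[X]$-modules. The main observation is that, after two changes of basis and a
rescaling of rows and columns, $XI_n-A$ has all its entries in $R$. This gives (a), (b) and (c)
simultaneously. To our knowledge, this argument and the formulation in Theorem \ref{criterion} are new.

Several ingredients are not. Lemma \ref{product} is classical. The ring $R$ comes from \cite{dSP1}, and
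Lemma \ref{roots} is the cyclic case of \cite[Proposition 9]{dSP1}. Identity \eqref{twobytwo} is, in another
basis, the block decomposition of \cite[Section 5]{dSP1} (see also \cite{DSW} for models of two quadratic
elements by $2\times 2$ polynomial matrices); what we add is that its subquotients realize every admissible
polynomial. Finally, Smith forms have been used to find symmetries of Jordan structures in other problems,
for instance in \cite{MMMM}. All the lemmas we use are proved below.

\vskip 3mm
\noindent We proceed in three steps:
\begin{enumerate}[(i)]
\item Section \ref{smith} recalls what we need about the Smith form.
\item Section \ref{dictionary} derives Theorem \ref{main} from Theorem \ref{criterion} by counting
multiplicities of roots.
\item Section \ref{proof}, which does not depend on Section \ref{dictionary}, proves Theorem \ref{criterion}.
\end{enumerate}

\section{Additional notation and the Smith form}\label{smith}

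We write $D(B,C)$ for the block-diagonal matrix with diagonal blocks $B$ and $C$; empty blocks are allowed.
For a non-zero $f\in\K[X]$, we denote by $u_f$ the multiplication by $X$ on the $\K$-vector space $\K[X]/(f)$.

Over a principal ideal domain, every square matrix is equivalent to a diagonal matrix in which each diagonal
entry divides the next. These entries are unique up to units. For $N\in\Mat_n(\K[X])$, we choose them monic
or zero and denote them by $s_1(N),\dots,s_n(N)$. The invariant factors of $A\in\Mat_n(\K)$ are the
polynomials $f_i=s_i(XI_n-A)$, and $A$ represents $u_{f_1}\oplus\cdots\oplus u_{f_n}$. Keeping the factors
equal to $1$ in this list has no effect on our statements.

The next lemma is well known: see \cite[Chapter II]{Newman}, or \cite{Thompson} for a stronger result.

\begin{lemma}\label{product}
Let $L,N,L'\in\Mat_n(\K[X])$. Then $s_i(N)$ divides $s_i(LNL')$ for every $i$.
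\end{lemma}

\begin{proof}
Put $d:=s_i(N)$ and $M:=LNL'$. Replacing $s_i(N),\dots,s_n(N)$ by zeros in the Smith form shows that $N$ is
congruent modulo $d$ to a matrix $N_0$ of rank less than $i$. Then $M$ is congruent modulo $d$ to
$M_0:=LN_0L'$, which also has rank less than $i$, so that $s_i(M_0)=0$. The module
$$\K[X]^n\big/\bigl(M\,\K[X]^n+d\,\K[X]^n\bigr)\;\simeq\;\bigoplus_{j=1}^n \K[X]\big/\bigl(\gcd(d,s_j(M))\bigr)$$
does not change when $M$ is replaced by $M_0$. By the uniqueness of its invariant factors,
$\gcd(d,s_i(M))=\gcd(d,s_i(M_0))=d$.
\end{proof}

Lastly, the polynomials $Y^k$ and $XY^k$, for $k\geq 0$, include exactly one polynomial of each degree.
Hence $(1,X)$ is a basis of $\K[X]$ over $R$, and also of $\Kbar[X]$ over $\Kbar[Y]$.

\section{Admissible polynomials vs Jordan reduction}\label{dictionary}

Let $m(f,\lambda)$ denote the multiplicity of $\lambda\in\Kbar$ as a root of $f$. We say that $f$ is
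\textbf{balanced at $\lambda$} if $m(f,\lambda)=m(f,t-\lambda)$ and, in case $\lambda=t-\lambda$, this
number is even.

\begin{lemma}\label{roots}
A monic polynomial $f\in\K[X]$ belongs to $R$ if and only if it is balanced at every point of $\Kbar$.
\end{lemma}

\begin{proof}
Being balanced everywhere means being a product of polynomials of the form
$$(X-\lambda)\bigl(X-(t-\lambda)\bigr)=Y+\lambda(t-\lambda), \qquad \lambda\in\Kbar.$$
Since $\lambda(t-\lambda)$ takes every value in $\Kbar$, this amounts to $f\in\Kbar[Y]$. Comparing
coordinates in the basis $(1,X)$ gives $\Kbar[Y]\cap\K[X]=R$.
\end{proof}

\begin{lemma}\label{admissible}
A monic polynomial $f\in\K[X]$ is admissible if and only if it is balanced at every point of
$\Kbar\setminus\Lambda$ and
\begin{equation}\label{gaps}
|m(f,0)-m(f,t)|\leq 1, \qquad |m(f,\alpha)-m(f,\beta)|\leq 1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{roots}, the question is whether a monic divisor $h$ of $YZ$ can make $fh$ balanced
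everywhere. The sets $\{0,t\}$ and $\{\alpha,\beta\}$ are orbits of $\lambda\mapsto t-\lambda$, and they
are disjoint because $\alpha\beta\neq 0$. Multiplying by $h$ changes no multiplicity outside them, and its
effects on the two orbits can be chosen independently.
On an orbit with two points, we may add $0$ or $1$ to each multiplicity, so the two can be made equal
exactly when they differ by at most $1$. On an orbit with one point, we may add $0$, $1$ or $2$, so the
multiplicity can always be made even; the corresponding inequality in \eqref{gaps} is then trivial.
\end{proof}

\begin{proof}[Derivation of Theorem \ref{main} from Theorem \ref{criterion}]
Let $f_1\mid\cdots\mid f_n$ be the invariant factors of $A$. The sizes of the Jordan blocks of $A$ for
$\lambda$ are the non-zero terms of the non-decreasing list $m(f_1,\lambda),\dots,m(f_n,\lambda)$.
Thus (d) says that every $f_i$ is balanced outside $\Lambda$. By Lemma \ref{roots}, this means that every
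$(f_i)_{-\Lambda}$ lies in $R$. The Chinese remainder theorem shows that, apart from factors equal to $1$,
these are the invariant factors of $A_{-\Lambda}$. Hence (d) is equivalent to (c).

Next, $\{i : m(f_i,\lambda)\geq k\}$ is the final segment of $\{1,\dots,n\}$ with $n_k(A,\lambda)$ elements.
So $n_{k+1}(A,\lambda)\leq n_k(A,\mu)$ holds if and only if, for every $i$, the inequality
$m(f_i,\lambda)\geq k+1$ implies $m(f_i,\mu)\geq k$. Therefore
$$\bigl(\forall k\geq 1,\ n_{k+1}(A,\lambda)\leq n_k(A,\mu)\bigr)\iff
\bigl(\forall i,\ m(f_i,\lambda)\leq m(f_i,\mu)+1\bigr).$$
Thus (a) and (b) together say that every $f_i$ satisfies \eqref{gaps}. By Lemma \ref{admissible}, conditions
(a), (b) and (c) all hold if and only if every $f_i$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{proof}

\subsection{Proof that (i) implies (ii)}

Let $A=\alpha P+\beta Q$, with $P$ and $Q$ idempotent. We diagonalize $P$ and $Q$ separately: choose $U$ and
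$V$ in $\GL_n(\K)$ such that
$$UP=D(I_r,0)\,U \quad \text{and} \quad QV=V\,D(I_s,0).$$
Cut $UV=\begin{bmatrix} T_1 & T_2 \\ T_3 & T_4 \end{bmatrix}$ after row $r$ and after column $s$. Then
$$N:=U\,(XI_n-A)\,V=\begin{bmatrix}
(X-t)\,T_1 & (X-\alpha)\,T_2 \\
(X-\beta)\,T_3 & X\,T_4
\end{bmatrix},$$
and the invariant factors of $A$ are the polynomials $f_i=s_i(N)$. Now rescale the rows and the columns:
$$M:=\begin{bmatrix} (X-\beta)I_r & 0 \\ 0 & (X-t)I_{n-r} \end{bmatrix} N
\begin{bmatrix} X(X-\alpha)I_s & 0 \\ 0 & I_{n-s} \end{bmatrix}
=\begin{bmatrix} YZ\,T_1 & Z\,T_2 \\ YZ\,T_3 & Y\,T_4 \end{bmatrix}.$$
The complementary rescaling gives
$$\begin{bmatrix} (X-t)I_r & 0 \\ 0 & (X-\beta)I_{n-r} \end{bmatrix} M
\begin{bmatrix} I_s & 0 \\ 0 & X(X-\alpha)I_{n-s} \end{bmatrix}=YZ\,N.$$
Applying Lemma \ref{product} to these two identities, we get
$$f_i \;\mid\; s_i(M) \;\mid\; YZ\,f_i.$$
In other words, $s_i(M)=f_i\,h_i$ for some divisor $h_i$ of $YZ$.

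On the other hand, the entries of $M$ lie in the principal ideal domain $R$, and a Smith form of $M$ over $R$
is also a Smith form of $M$ over $\K[X]$. Hence $s_i(M)\in R$, and $f_i$ is admissible. \qed

\subsection{Proof that (ii) implies (i)}

A direct sum of $(\alpha,\beta)$-composites is an $(\alpha,\beta)$-composite, so it is enough to treat $u_f$
for an admissible $f$. Choose a divisor $h$ of $YZ$, of least degree, such that $g:=fh\in R$.

We first arrange that $h$ divides $X(X-\beta)$. If $Y$ divided $h$, then $g$, written as a polynomial in $Y$,
would have constant term $0$. We would get $f\cdot(h/Y)=g/Y\in R$, against the choice of $h$. In the same way,
$Z$ does not divide $h$. Hence $h$ divides $(X-\lambda)(X-\mu)$ for some $\lambda\in\{0,t\}$ and
$\mu\in\{\alpha,\beta\}$.
The substitution $X\mapsto t-X$ fixes every element of $R$, and it shows that $u_{f(t-X)}$ is similar to
$t\id-u_f$. Since
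$$t\id-(\alpha p+\beta q)=\alpha(\id-p)+\beta(\id-q),$$
$u_f$ is an $(\alpha,\beta)$-composite if and only if $u_{f(t-X)}$ is one. Applying this substitution to $f$ and
$h$ if necessary, we may assume that $\lambda=0$. Exchanging the names of $\alpha$ and $\beta$ if necessary,
we may then assume that $\mu=\beta$.

Now view multiplication by $X$ as an $R$-linear endomorphism of $\K[X]$. As $X^2=Y+tX$, its matrix in the
basis $(1,X)$ is
\begin{equation}\label{twobytwo}
\begin{bmatrix} 0 & Y \\ 1 & t \end{bmatrix}
=\alpha\begin{bmatrix} 0 & Y/\alpha \\ 0 & 1 \end{bmatrix}
+\beta\begin{bmatrix} 0 & 0 \\ 1/\beta & 1 \end{bmatrix}.
\end{equation}
The two matrices on the right define $R$-linear idempotents $p$ and $q$ on $\K[X]$. Consider the ideals
$(g)\subset(h)$ of $\K[X]$.
\begin{itemize}
\item The map $p$ stabilizes $(g)$, because it is $R$-linear and $g\in R$.
\item It stabilizes $(h)$, because all its values are multiples of $Y+\alpha X=X(X-\beta)$.
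\end{itemize}
Multiplication by $X$ stabilizes both ideals, hence so does $q$, by \eqref{twobytwo}. Therefore multiplication
by $X$ on $(h)/(g)$ is an $(\alpha,\beta)$-composite. Since multiplication by $h$ induces an isomorphism of
$\K[X]$-modules from $\K[X]/(f)$ onto $(h)/(g)$, the same is true of $u_f$. \qed

\vskip 3mm
\noindent Theorem \ref{criterion} is proved, and with it Theorem \ref{main}.

\end{document}
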